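\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Consistently, every perfectly normal compactum is an $a$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hausdorff space is an $a$-space if the complement of each of
its countable subsets admits a continuous bijection onto a compact
Hausdorff space. Ponomarev asked whether every perfectly normal
compactum is an $a$-space. Osipov and Pytkeev found a counterexample
under the Continuum Hypothesis. We prove that the answer is positive
under the Semiopen Coloring Axiom. Hence Ponomarev's Problem is
independent of ZFC.

We also prove that, under the same axiom, every perfectly normal
compactum admits an at most two-to-one continuous mapping onto a
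compactum of weight at most $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem of P.S.~Alexandroff is to determine which Hausdorff
spaces have a condensation (a continuous bijection) onto a compactum (a
compact Hausdorff space). A compactum $X$ is called an {\it $a$-space}
if $X\setminus E$ has such a condensation for every countable
$E\subseteq X$.

Metrizable compacta (Raukhvarger), their products (Proizvolov), dyadic
compacta (Belugin), weakly dyadic compacta (Kulpa and Turza\'nski) and
zero-dimensional first countable compacta (Belugin) are $a$-spaces,
while $\beta\omega\setminus\omega$ is not (Ponomarev). References for
these results are given in the introduction of \cite{bop}.

V.I.~Ponomarev posed the following problem (see \cite{op}): {\it is
every perfectly normal compactum an $a$-space?}

Osipov and Pytkeev \cite{op} proved that, under the Continuum
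Hypothesis, there are a perfectly normal compactum $Z$ and a countable
set $E\subseteq Z$ such that $Z\setminus E$ has no condensation onto a
compactum. This leaves the question whether a counterexample exists in
ZFC.

\medskip

Our main theorem shows that none can be constructed in ZFC. It uses the
Semiopen Coloring Axiom (SOCA) of Abraham, Rubin and Shelah \cite{ars},
which is consistent relative to ZFC alone.

\begin{theorem}\label{main}
Assume {\rm SOCA}. Then every perfectly normal compactum is an
$a$-space.
\end{theorem}

We deduce it from two results. The first is related to Fremlin's
question whether, consistently, every perfectly normal compactum has an
at most two-to-one continuous mapping onto a compactum of countable
weight (see \cite{gru}). We obtain this statement with $\omega_1$ in
place of $\omega$.

\begin{theorem}\label{two}
Assume {\rm SOCA}. Then every perfectly normal compactum admits an at
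most two-to-one continuous mapping onto a compactum of weight at most
$\omega_1$.
\end{theorem}

The second result is proved in ZFC. It implies both that metrizable
compacta and that zero-dimensional first countable compacta are
$a$-spaces: take the identity mapping and a constant mapping,
respectively.

\begin{theorem}\label{light}
Let $X$ be a first countable compactum that admits a light mapping onto
a compactum of weight less than $\mathfrak b$. Then $X$ is an
$a$-space. If no component of $X$ is a single point, then $X$ is a
strictly $a$-space.
\end{theorem}

\section{Main definitions and notation}

A compactum $X$ is a {\it strictly $a$-space} if for every countable
$E\subseteq X$ there is a condensation of $X\setminus E$ onto a
compactum $K$ that extends to a continuous mapping $X\to K$.

A {\it continuum} is a nonempty connected compactum. It is {\it
nondegenerate} if it has more than one point, and then it is
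uncountable. A continuous mapping between compacta is {\it light} if
none of its fibers contains a nondegenerate continuum. We say that an
infinite family of sets {\it converges} to a point or to a set if every
neighborhood of that point or set contains all but finitely many
members of the family.

We use the following standard facts (see \cite{eng}, and \cite{mic} for
(c)).

\begin{itemize}
\item[(a)] A perfectly normal compactum is first countable and
hereditarily Lindel\"of.

\item[(b)] Let $x$ be a point of a compactum. If the component of $x$
is $\{x\}$, then $x$ has a base of clopen neighborhoods. Otherwise every
neighborhood of $x$ contains a nondegenerate continuum that contains
$x$.

\item[(c)] The subcontinua of a compactum form a compact space in the
Vietoris topology.

\item[(d)] The quotient of a compactum $X$ by an equivalence relation
that is closed in $X^2$ is a compactum.
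\end{itemize}

We also use Parkhomenko's theorem that every locally compact Hausdorff
space condenses onto a compactum. To see this, identify the point at
infinity of the one-point compactification with any other point.

For $u,v\in\omega^\omega$ we write $u\le v$ if $u(n)\le v(n)$ for all
$n$, and $u<^*v$ if $u(n)<v(n)$ for all but finitely many $n$. The
cardinal $\mathfrak b$ is the least size of a $<^*$-unbounded subset of
$\omega^\omega$. It is uncountable.

An {\it open graph} on a space $S$ is a symmetric open subset $\Gamma$
of $S^2$ that misses the diagonal. A set $A\subseteq S$ is {\it
$\Gamma$-complete} if all pairs of distinct points of $A$ belong to
$\Gamma$, and {\it $\Gamma$-independent} if none does. We use SOCA in
the following form.

\medskip

{\it If $\Gamma$ is an open graph on an uncountable separable
metrizable space, then there is an uncountable set that is
$\Gamma$-complete or $\Gamma$-independent.}

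\medskip

If ZFC is consistent, then so is ZFC + SOCA \cite{ars}. Moreover, SOCA
follows from the Open Coloring Axiom of \cite{tod}, and hence from the
Proper Forcing Axiom. The next lemma is due to Todor\v cevi\'c
\cite{tod}. We include the proof to show that SOCA suffices.

\begin{lemma}\label{b}
{\rm SOCA} implies $\mathfrak b>\omega_1$.
\end{lemma}

\begin{proof}
If $\mathfrak b=\omega_1$, there is an unbounded set
$S\subseteq\omega^\omega$ of increasing functions that is well ordered
by $<^*$ in type $\omega_1$. Every uncountable subset of $S$ is
unbounded. Let $\Gamma$ be the open graph of all $\le$-incomparable
pairs from $S$. If $A\subseteq S$ is $\Gamma$-independent, then the sets
$\{(n,k):k\le u(n)\}$, $u\in A$, form a strictly increasing well
ordered chain of subsets of $\omega^2$, so $A$ is countable. Hence there
is an uncountable $\Gamma$-complete set $A$.

Let $D$ be a countable dense subset of $A$, and choose $c\in S$ with
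$d<^*c$ for all $d\in D$. There are $m\in\omega$ and an uncountable
$B\subseteq A$ such that all $u\in B$ have the same restriction to $m$
and satisfy $c(k)\le u(k)$ for $k\ge m$. Since $B$ is unbounded, there
is a least $n$ such that $\{u(n):u\in B\}$ is infinite. Then $n\ge m$,
and for some $\tau\in\omega^n$ the set $\{u(n):\tau\subseteq u\in B\}$
is infinite. Choose $d\in D$ extending $\tau$, then $l\ge n$ with
$d(k)\le c(k)$ for $k\ge l$, and finally $u\in B$ extending $\tau$ with
$u(n)>d(l)$. Then $d\le u$ and $d\ne u$, a contradiction.
\end{proof}

Other terminology follows \cite{eng}.

\section{Proof of Theorem \ref{two}}

Open colorings were applied to perfectly normal compacta by Gruenhage
\cite{gru}, and Kunen \cite{kun} used SOCA to show that nonmetrizable
compacta of Filippov's type are not hereditarily Lindel\"of. Those
compacta come with a suitable mapping onto a metrizable space. For an
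arbitrary counterexample to Theorem \ref{two}, we obtain such a mapping
by pressing down on $\omega_2$.

\begin{proof}
Suppose that a perfectly normal compactum $X$ has no mapping as in the
theorem. Then, for every family of at most $\omega_1$ continuous real
functions on $X$, the diagonal product of the family has a fiber with
at least three points. By recursion on $\alpha<\omega_2$, choose
distinct points $x^0_\alpha,x^1_\alpha,x^2_\alpha\in X$ and a continuous
function $f_\alpha:X\to\mathbb R$ such that
$$
f_\xi(x^0_\alpha)=f_\xi(x^1_\alpha)=f_\xi(x^2_\alpha)\ \text{ for }
\xi<\alpha,\qquad f_\alpha(x^i_\alpha)=i\ \text{ for } i<3 .
$$
Put
$$
F_\alpha=\{x\in X: f_\xi(x)=f_\xi(x^0_\alpha)\text{ for all }
\xi<\alpha\}.
$$
Then $F_\alpha$ contains the three points $x^i_\alpha$. If
$\alpha<\beta$, then $f_\alpha$ is constant on $F_\beta$ but not on
$F_\alpha$. In particular, $F_\alpha\ne F_\beta$.

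\medskip

{\it Construction of a metrizable image.}

The open sets $\{x:f_\xi(x)\ne f_\xi(x^0_\alpha)\}$, $\xi<\alpha$, cover
the Lindel\"of space $X\setminus F_\alpha$. So there is a countable set
$a_\alpha\subseteq\alpha$ such that
$$
F_\alpha=\{x\in X: f_\xi(x)=f_\xi(x^0_\alpha)\text{ for all }
\xi\in a_\alpha\}.
$$
If $\alpha$ has cofinality $\omega_1$, then $a_\alpha$ is bounded in
$\alpha$. By the Pressing Down Lemma there is $\gamma<\omega_2$ such
that $a_\alpha\subseteq\gamma$ for $\omega_2$ many $\alpha>\gamma$.
Write $\gamma$ as the union of a nondecreasing $\omega_1$-sequence of
countable sets. Each of these $a_\alpha$ is contained in a term of the
sequence. Hence there are a countable set $a$ and a set
$S\subseteq\omega_2$ of order type $\omega_1$ such that
$$
a_\alpha\subseteq a\subseteq\alpha\qquad\text{for all }\alpha\in S .
$$
Let $\pi=(f_\xi)_{\xi\in a}:X\to\mathbb R^a$, $M=\pi(X)$ and
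$p_\alpha=\pi(x^0_\alpha)$. Then $M$ is a metrizable compactum, and the
two inclusions above give
$$
\pi^{-1}(p_\alpha)=F_\alpha\qquad\text{for all }\alpha\in S .
$$
In particular, the points $p_\alpha$, $\alpha\in S$, are distinct.

\medskip

{\it Construction of three open graphs.}

For $\alpha\in S$ and $i<3$ put
$$
U^i_\alpha=\{x\in X:|f_\alpha(x)-i|<\tfrac12\},\qquad
W^i_\alpha=\{p\in M:\pi^{-1}(p)\subseteq U^i_\alpha\}.
$$
Since $\pi:X\to M$ is a closed surjection, the sets
$W^0_\alpha,W^1_\alpha,W^2_\alpha$ are open and pairwise disjoint.

Fix a countable base $\mathcal B$ of $M$ and let
$c^i_\alpha=\{B\in\mathcal B:B\subseteq W^i_\alpha\}$. The injection
$$
\alpha\mapsto(p_\alpha,c^0_\alpha,c^1_\alpha,c^2_\alpha)\in
M\times(2^{\mathcal B})^3
$$
induces a separable metrizable topology on $S$. In this topology the
set
$$
\{(\alpha,\beta):p_\beta\in W^i_\alpha\}=
\bigcup_{B\in\mathcal B}\{\alpha:B\in c^i_\alpha\}\times
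\{\beta:p_\beta\in B\}
$$
is open in $S^2$. Therefore
$$
\Gamma_i=\{(\alpha,\beta)\in S^2:\alpha\ne\beta\text{ and }
(p_\beta\in W^i_\alpha\text{ or }p_\alpha\in W^i_\beta)\}
$$
is an open graph for each $i<3$.

We claim that no uncountable $A\subseteq S$ is $\Gamma_i$-independent.
Since $X$ is hereditarily Lindel\"of, there is a countable
$A'\subseteq A$ with
$\bigcup_{\alpha\in A'}U^i_\alpha=\bigcup_{\alpha\in A}U^i_\alpha$.
Choose $\beta\in A$ above all elements of $A'$. As
$x^i_\beta\in U^i_\beta$, we have $x^i_\beta\in U^i_\alpha$ for some
$\alpha\in A'$. Since $\alpha<\beta$, the function $f_\alpha$ is
constant on $F_\beta=\pi^{-1}(p_\beta)$. Thus
$\pi^{-1}(p_\beta)\subseteq U^i_\alpha$, and so
$(\alpha,\beta)\in\Gamma_i$. This proves the claim.

Applying SOCA three times, we obtain uncountable sets
$A_0\supseteq A_1\supseteq A_2$ such that $A_i$ is $\Gamma_i$-complete.
Take distinct $\alpha,\beta\in A_2$. For each of the three values of
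$i$ we have $p_\beta\in W^i_\alpha$ or $p_\alpha\in W^i_\beta$. But each
of these two relations holds for at most one value of $i$. This
contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{light}}

We first treat the deleted points that lie in nondegenerate components.
Following Raukhvarger's method (see \cite{bop}), we identify each of
them with a nearby point. Lightness is what makes the resulting
quotient Hausdorff.

\begin{lemma}\label{glue}
Let $X$ be a first countable compactum that admits a light mapping onto
a compactum of weight less than $\mathfrak b$. Let $E\subseteq X$ be
countable, and let $E_1$ be the set of points of $E$ whose component in
$X$ is nondegenerate. Then there are a compactum $X'$ and a continuous
mapping $q:X\to X'$ such that $q$ maps $X\setminus E_1$ bijectively onto
$X'$, and every point of $q(E\setminus E_1)$ has a countable base of
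clopen neighborhoods in $X'$.
\end{lemma}

\begin{proof}
Embed the range of the light mapping in a Tychonoff cube of weight less
than $\mathfrak b$. The coordinates give a family $\mathcal F$ of fewer
than $\mathfrak b$ continuous real functions on $X$ such that on each
nondegenerate subcontinuum of $X$ some member of $\mathcal F$ is not
constant.

Enumerate $E_1$ without repetitions as $\{e_n:n<N\}$, where
$N\le\omega$. Let $\{U_{n,k}:k\in\omega\}$ be a decreasing base at
$e_n$. For $u\in\mathcal F$ and $n<N$ choose $h_u(n)\in\omega$ with
$\diam u(U_{n,h_u(n)})\le2^{-n}$. Since $|\mathcal F|<\mathfrak b$,
there is $h:N\to\omega$ such that, for every $u\in\mathcal F$, we have
$h_u(n)\le h(n)$ for all but finitely many $n$.

By (b), there are nondegenerate continua $P_n$ with
$e_n\in P_n\subseteq U_{n,h(n)}$. They are uncountable, so we can choose
pairwise distinct points $x_n\in P_n\setminus E$. Let $R$ be the
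equivalence relation on $X$ whose only nontrivial classes are the
pairwise disjoint sets $\{e_n,x_n\}$.

We check that $R$ is closed in $X^2$. This is clear if $N$ is finite.
If $N=\omega$, it suffices to show that every cluster point $(y,z)$ of
the sequence $(e_n,x_n)$ lies on the diagonal. By (c), there is a
continuum $P$ such that $(y,z,P)$ is a cluster point of the sequence
$(e_n,x_n,P_n)$. Then $y,z\in P$. For $u\in\mathcal F$, the function
$C\mapsto\diam u(C)$ is continuous in the Vietoris topology, and
$\diam u(P_n)\to0$. Hence every $u\in\mathcal F$ is constant on $P$. So
$P$ is a single point and $y=z$.

By (d), $X'=X/R$ is a compactum. Let $q$ be the quotient mapping. Each
class of $R$ contains exactly one point of $X\setminus E_1$, so $q$ maps
$X\setminus E_1$ bijectively onto $X'$.

Since the sets $P_n$ are connected, every clopen subset of $X$ is a
union of classes of $R$. Therefore its image is clopen in $X'$. By (b),
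each $e\in E\setminus E_1$ has a countable base of clopen neighborhoods
in $X$, and their images form a base at $q(e)$.
\end{proof}

For the remaining points we need a way to replace points of a compactum
by compact sets. When $Q_j=B_j$ for all $j$, the hypothesis $(*)$ below
is vacuous and the construction is Fedorchuk's resolution \cite{fed}.

\begin{lemma}\label{insert}
Let $y_j$, $j\in J$, be distinct points of a compactum $L$. For each
$j$, let $Q_j$ be a nonempty closed subset of a compactum $B_j$, and let
$\rho_j:L\setminus\{y_j\}\to B_j$ be a continuous mapping such that

\smallskip
\noindent $(*)$ for every open $O\supseteq Q_j$ there is a neighborhood
$U$ of $y_j$ with $\rho_j(U\setminus\{y_j\})\subseteq O$.
\smallskip

\noindent Let $L^*$ be the set of all
$(y,(b_j))\in L\times\prod_{j\in J}B_j$ such that, for every $j$,
$$
b_j=\rho_j(y)\ \text{ if } y\ne y_j,\qquad b_j\in Q_j\ \text{ if }
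y=y_j .
$$
Then $L^*$ is a compactum. The $j$-th coordinate maps the fiber of the
projection $L^*\to L$ over $y_j$ homeomorphically onto $Q_j$. All other
fibers are single points.
\end{lemma}

\begin{proof}
Let $\Lambda_j\subseteq L\times B_j$ be the union of the graph of
$\rho_j$ and the set $\{y_j\}\times Q_j$. The graph is closed in
$(L\setminus\{y_j\})\times B_j$. If $b\in B_j\setminus Q_j$, take
disjoint open sets $O\supseteq Q_j$ and $O'\ni b$, and let $U$ be given
by $(*)$. Then $U\times O'$ is a neighborhood of $(y_j,b)$ that misses
$\Lambda_j$. Thus every $\Lambda_j$ is closed, and so $L^*$ is closed in
the product. The statements about the fibers follow from the
definition.
\end{proof}

For zero-dimensional first countable $X$, the next lemma is Belugin's
theorem. Here nothing is assumed about the points outside $E$.

\begin{lemma}\label{clopen}
Let $E$ be a countable subset of a compactum $X$. If every point of $E$
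has a countable base of clopen neighborhoods in $X$, then
$X\setminus E$ condenses onto a compactum.
\end{lemma}

\begin{proof}
Put $Y=X\setminus E$. Replacing $X$ by $\overline Y$ and $E$ by
$E\cap\overline Y$, we may assume that no point of $E$ is isolated in
$X$. If $E$ is finite, Parkhomenko's theorem applies. So let $E$ be
infinite.

\medskip

{\bf Case 1:} {\it the subspace $E$ has an isolated point $e$.}

Choose a clopen set $U\subseteq X$ with $U\cap E=\{e\}$, and put
$Z=X\setminus U$ and $G=E\cap Z$. The set $U\setminus\{e\}$ is a
disjoint union of $\aleph_0$ nonempty clopen subsets of $X$. Index them
as $C_g$, $g\in G$. Then
$$
Y=(Z\setminus G)\oplus\bigoplus_{g\in G}C_g .
$$
Apply Lemma \ref{insert} to the compactum $Z$, the points $g\in G$, the
sets $Q_g=B_g=C_g$ and constant mappings $\rho_g$. Send each point of
$Z\setminus G$ to the point of $Z^*$ over it, and map each $C_g$
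homeomorphically onto the fiber over $g$. This is a bijection
$Y\to Z^*$ that is continuous on every summand. (This case also follows
from \cite[Proposition 2.5]{bop}.)

\medskip

{\bf Case 2:} {\it the subspace $E$ has no isolated points.}

Now every open set that meets $E$ contains infinitely many points of
$E$. We shall again insert clopen sets $C_g$ into a clopen set $Z$. This
time the sets $C_g$ themselves meet $E$, and a second application of
Lemma \ref{insert} will replace those points by compact subsets of $Y$.

\medskip

{\it Construction of a partition of $X$.}

Fix $e\in E$. Choose a decreasing clopen base at $e$, beginning with
$X$, such that the difference of any two consecutive members meets $E$.
Denote one of these differences by $Z$, and put
$$
G=E\cap Z,\qquad J=G\times\omega .
$$
Index the other differences as $V_j$, $j\in J$. Then
$$
Y=(Z\setminus G)\oplus\bigoplus_{j\in J}(V_j\setminus E).
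$$

There is a partition $\{S_g:g\in G\}$ of $G$ such that each $S_g$ is an
infinite sequence converging to $g$ and $g\notin S_g$. Indeed, enumerate
$G$ without repetitions as $\{g_i:i\in\omega\}$. Going through the pairs
$(i,k)\in\omega^2$ in type $\omega$, choose pairwise distinct points
$t_{i,k}\in G\setminus\{g_i\}$ with $t_{i,k}$ in the $k$-th member of a
decreasing base at $g_i$. Let $S_{g_i}$ consist of the points $t_{i,k}$,
$k\in\omega$, and then add each point $g_i$ that was never chosen to
$S_{g_{i+1}}$.

Split each $S_g$ into infinite sets $S_{(g,k)}$, $k\in\omega$. Thus
$\{S_j:j\in J\}$ is a partition of $G$ into infinite sets.

Fix $j\in J$ and enumerate $E\cap V_j$ in type $\omega$. We remove
clopen sets from $V_j$ one at a time. At each step we remove a clopen
neighborhood of the first remaining point of $E\cap V_j$, chosen inside
the remaining set and so small that what is left still meets $E$. This
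gives infinitely many pairwise disjoint clopen subsets of $V_j$. Each of
them meets $E$, and together they cover $E\cap V_j$. Index them as
$C_s$, $s\in S_j$, and put
$$
Q_j=V_j\setminus\bigcup_{s\in S_j}C_s .
$$
Then $Q_j$ is compact and contained in $Y$. Since $V_j$ is compact,
$Q_j$ is nonempty and
\begin{equation}\label{convQ}
\text{the family }\{C_s:s\in S_j\}\text{ converges to }Q_j .
\end{equation}

Now $C_g$ is defined for every $g\in G$. Enumerate the infinite set
$E\cap C_g$ without repetitions as $\{z_{(g,k)}:k\in\omega\}$.

\medskip

{\it Construction of a compactum $L$.}

Fix $g\in G$ and a decreasing clopen base
$Z=N_0\supseteq N_1\supseteq\dots$ at $g$. Each set
$N_k\setminus N_{k+1}$ contains finitely many points of $S_g$. Give them
pairwise disjoint clopen neighborhoods inside $N_k\setminus N_{k+1}$. We
obtain pairwise disjoint clopen sets $O_s\subseteq Z\setminus\{g\}$,
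$s\in S_g$, such that $s\in O_s$ and $\{O_s:s\in S_g\}$ converges to
$g$. Define $r_g:Z\setminus\{g\}\to C_g$ by
$$
r_g(x)=\begin{cases}
z_{(g,k)},&\text{if }x\in O_s\text{ and }s\in S_{(g,k)},\\
z_{(g,0)},&\text{if }x\notin\bigcup_{s\in S_g}O_s .
\end{cases}
$$
The family $\{O_s:s\in S_g\}$ is locally finite in $Z\setminus\{g\}$, so
$r_g$ is continuous.

Apply Lemma \ref{insert} to $Z$, the points $g\in G$ and the mappings
$r_g$, with $C_g$ in the role of both $B_g$ and $Q_g$. Call the
resulting compactum $L$. Let $p:L\to Z$ and $p_g:L\to C_g$ be the
coordinate mappings. Then
\begin{equation}\label{coord}
p_g=r_g\circ p\quad\text{on }L\setminus p^{-1}(g).
\end{equation}
Let $\iota_g:C_g\to p^{-1}(g)$ be the inverse of the homeomorphism
$p_g\upharpoonright p^{-1}(g)$. Define the continuous mapping
$\iota:Z\setminus G\to L$ by $\iota(x)=(x,(r_g(x))_{g\in G})$. For
$j=(g,k)\in J$ put
$$
y_j=\iota_g(z_j).
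$$
These points are distinct. We claim that
\begin{equation}\label{convy}
\text{the family }\{p^{-1}(O_s):s\in S_j\}\text{ converges to }y_j .
\end{equation}
It suffices to check this in each coordinate. Let $j=(g,k)$. The sets
$O_s$, $s\in S_j$, converge to $g=p(y_j)$. By (\ref{coord}), the mapping
$p_g$ takes the constant value $z_j=p_g(y_j)$ on each $p^{-1}(O_s)$,
$s\in S_j$. Finally, let $g'\in G\setminus\{g\}$. All but finitely many
of the sets $O_s$, $s\in S_j$, miss $g'$, and for these
$p_{g'}(p^{-1}(O_s))=r_{g'}(O_s)$. Since $r_{g'}$ is continuous at $g$,
these images converge to $r_{g'}(g)=p_{g'}(y_j)$. This proves
(\ref{convy}).

\medskip

{\it Construction of a mapping $\varphi:Y\to L$.}

Put
$$
\varphi(x)=\begin{cases}
\iota(x),&\text{if }x\in Z\setminus G,\\
\iota_s(x),&\text{if }x\in C_s\setminus E,\ s\in G,\\
y_j,&\text{if }x\in Q_j,\ j\in J .
\end{cases}
$$
The space $L$ is the disjoint union of $\iota(Z\setminus G)$ and the
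sets $\iota_g(C_g)$, and $\iota_g(C_g\cap E)=\{y_{(g,k)}:k\in\omega\}$.
Hence $\varphi^{-1}(y_j)=Q_j$ for every $j$, and every other point of
$L$ has exactly one preimage.

The mapping $\varphi$ is continuous on the open subsets $Z\setminus G$
and $C_s\setminus E$ of $Y$. Let $x\in Q_j$, and let $W$ be a
neighborhood of $y_j$. We have
$\varphi(C_s\setminus E)\subseteq p^{-1}(s)\subseteq p^{-1}(O_s)$. By
(\ref{convy}), $\varphi(C_s\setminus E)\subseteq W$ for all but finitely
many $s\in S_j$. Removing the exceptional sets $C_s$ from
$V_j\setminus E$, we get a neighborhood of $x$ in $Y$ that $\varphi$
maps into $W$. So $\varphi$ is continuous.

\medskip

{\it Construction of the condensation.}

For each $j\in J$ fix a point $v_j\in Q_j$. Define
$\rho_j:L\setminus\{y_j\}\to V_j$ by
$$
\rho_j(y)=\begin{cases}
p_s(y),&\text{if }y\in p^{-1}(O_s)\text{ and }s\in S_j,\\
v_j,&\text{if }y\notin\bigcup_{s\in S_j}p^{-1}(O_s).
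\end{cases}
$$
The sets $p^{-1}(O_s)$, $s\in S_j$, are clopen, pairwise disjoint and do
not contain $y_j$. By (\ref{convy}) they form a locally finite family in
$L\setminus\{y_j\}$. Thus $\rho_j$ is continuous.

Let $O$ be an open set containing $Q_j$. By (\ref{convQ}), the set
$T=\{s\in S_j:C_s\not\subseteq O\}$ is finite. Then
$U=L\setminus\bigcup_{s\in T}p^{-1}(O_s)$ is a neighborhood of $y_j$,
and $\rho_j(U\setminus\{y_j\})\subseteq O$. So $(*)$ holds for the sets
$Q_j$ and $B_j=V_j$. Let
$$
K=L^*\subseteq L\times\prod_{j\in J}V_j
$$
be the compactum given by Lemma \ref{insert}.

Define $f:Y\to K$ by $f(x)=(\varphi(x),(f_j(x))_{j\in J})$, where
$$
f_j(x)=\begin{cases}
\rho_j(\varphi(x)),&\text{if }x\in Y\setminus Q_j,\\
x,&\text{if }x\in Q_j .
\end{cases}
$$
Since $\varphi^{-1}(y_j)=Q_j$, the mapping $f$ is well defined, takes
values in $K$, and maps $Q_j$ bijectively onto the fiber of $K$ over
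$y_j$. Every other point of $L$ has exactly one preimage in $Y$ and
exactly one in $K$. Hence $f$ is a bijection.

It remains to check that each $f_j$ is continuous. On the open set
$Y\setminus Q_j$ it equals $\rho_j\circ\varphi$. If $s\in S_j$ and
$x\in C_s\setminus E$, then $\varphi(x)=\iota_s(x)\in p^{-1}(O_s)$, so
$$
f_j(x)=p_s(\iota_s(x))=x .
$$
Therefore $f_j(x)=x$ on the whole of $V_j\setminus E$. The open sets
$Y\setminus Q_j$ and $V_j\setminus E$ cover $Y$, so $f_j$ is continuous.
Thus $f$ is a condensation of $Y$ onto the compactum $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
Let $E\subseteq X$ be countable, and let $E_1$ and $q:X\to X'$ be as in
Lemma \ref{glue}. Then $q$ condenses $X\setminus E$ onto
$X'\setminus q(E\setminus E_1)$. By Lemma \ref{clopen}, the latter space
condenses onto a compactum. So $X$ is an $a$-space.

If no component of $X$ is a single point, then $E_1=E$. In this case
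$q\upharpoonright(X\setminus E)$ is a condensation onto $X'$, and $q$ is
its continuous extension to $X$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Assume SOCA, and let $X$ be a perfectly normal compactum. By Theorem
\ref{two}, $X$ has an at most two-to-one continuous mapping onto a
compactum of weight at most $\omega_1$. This mapping is light, $X$ is
first countable, and $\omega_1<\mathfrak b$ by Lemma \ref{b}. By Theorem
\ref{light}, $X$ is an $a$-space.
\end{proof}

Theorem \ref{main} and the consistency of SOCA \cite{ars} give one half
of the next corollary. The example of Osipov and Pytkeev \cite{op} gives
the other.

\begin{corollary}
If {\rm ZFC} is consistent, then the statement ``every perfectly normal
compactum is an $a$-space'' can be neither proved nor refuted in
{\rm ZFC}.
\end{corollary}

Using the second part of Theorem \ref{light} in the proof above, we get
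a stronger conclusion for connected spaces.

\begin{corollary}
Assume {\rm SOCA}. Then every nondegenerate perfectly normal continuum
is a strictly $a$-space.
\end{corollary}

Theorem \ref{two} also gives two bounds on weight. The first follows by
a classical argument of Marde\v si\'c on light mappings.

\begin{corollary}
Assume {\rm SOCA}. Then every locally connected perfectly normal
compactum $X$ has weight at most $\omega_1$.
\end{corollary}

\begin{proof}
Let $\pi:X\to T$ be given by Theorem \ref{two}, and let $\mathcal B$ be
a base of $T$ with $|\mathcal B|\le\omega_1$. For $B\in\mathcal B$ the
components of $\pi^{-1}(B)$ are open, so by (a) there are countably many
of them. We show that all these components form a base of $X$.

Let $U$ be a neighborhood of $x\in X$. Since the fiber of $x$ is finite,
there is an open $V$ with $x\in V\subseteq U$ whose boundary
$\partial V$ misses this fiber. Choose $B\in\mathcal B$ with
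$\pi(x)\in B\subseteq T\setminus\pi(\partial V)$. The component of $x$
in $\pi^{-1}(B)$ misses $\partial V$, so it is contained in $V$.
\end{proof}

\begin{corollary}
Assume {\rm SOCA}. If $X$ and $Y$ are compacta and $X\times Y$ is
perfectly normal, then $X$ or $Y$ has weight at most $\omega_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{two}, there is an at most two-to-one continuous mapping
$\pi:X\times Y\to[0,1]^{\omega_1}$. By the Stone--Weierstrass theorem,
each coordinate of $\pi$ is the uniform limit of a sequence of finite
sums of products $u(x)v(y)$ of continuous functions. At most $\omega_1$
functions $u$ and $v$ occur in these sequences. If both factors have
weight greater than $\omega_1$, then there are distinct $x_0,x_1\in X$
that none of these $u$ separates, and distinct $y_0,y_1\in Y$ that none
of these $v$ separates. The four points $(x_i,y_j)$ then lie in one
fiber of $\pi$, a contradiction.
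\end{proof}

\end{document}
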